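\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Main Setting}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\title[A short proof of algebraic hyperbolicity]{A short proof of algebraic hyperbolicity for very general hypersurfaces in homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
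We give a short proof of Mioranci's degree bounds for the algebraic hyperbolicity of very general hypersurfaces in rational homogeneous varieties. The classical genus estimate excludes lines, and the absence of lines makes the nef bundle behind that estimate ample. The proof needs neither scrolls nor Schubert calculus, and it also covers ambient dimension three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective variety with an ample divisor $H$. We call $X$ \textit{algebraically hyperbolic} when a single constant $\epsilon>0$ satisfies
\[ 2g(C)-2\ge \epsilon\,(H\cdot C) \]
for all integral curves $C\subset X$, with $g$ denoting the geometric genus. Our purpose is to give a short proof of the theorem of Mioranci \cite{Mio26}, which decides this property for very general hypersurfaces of almost all degrees in a rational homogeneous variety.

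The notion is due to Demailly \cite{Dem97}, who showed that it follows from Kobayashi hyperbolicity. For a very general hypersurface of degree $d$ in $\P^n$, $n\ge 3$, the variational method of Clemens \cite{Cle86}, Ein \cite{Ein88}, and Voisin \cite{Voi96} gives $2g(C)-2\ge (d-2n+1)\deg C$. This settles the degrees $d\ge 2n$, but for $d=2n-1$ it only says that there are no rational curves. Coskun and Riedl \cite{CR19,CR23} found the missing $\epsilon$ for quintic surfaces, and for surfaces in other threefolds, by estimating the degree of a scroll through $C$. Yeong \cite{Yeo25} carried their method to products of projective spaces, Mioranci \cite{Mio26} to rational homogeneous varieties, and Day and Raha \cite{DR25} to higher codimension. Recent preprints go one degree lower: Lou and Zhao \cite{LZ26} treat sextic threefolds, and Kwon and Seo \cite{KS26} treat most homogeneous varieties of Picard number one, relying on Mioranci's theorem for all other degrees.

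We work under the following hypotheses.

\begin{setting}\label{setting}
Let $A\subset \P^{N_1}\times\cdots\times\P^{N_m}$ be a complex rational homogeneous variety of dimension $D$, and let $H_1,\ldots,H_m$ be the restrictions of the hyperplane classes. Fix positive integers $d_1,\ldots,d_m$, and put $\cE=\cO_A(\sum d_iH_i)$. We assume that
\begin{itemize}
\item the $H_i$ generate $\Pic A$, so that we can write $K_A=\sum a_iH_i$;
\item every section of $\cE$ is the restriction of a form of multidegree $(d_1,\ldots,d_m)$.
\end{itemize}
A \textit{hypersurface of degree} $(d_1,\ldots,d_m)$ is a member of $|\cE|$.

We regard $A$ as a subvariety of $\P^r$ by the Segre embedding, so $\cO_A(1)$ has class $H=\sum H_i$. A line of $\P^r$ lying in $A$ projects isomorphically to a line in one factor $\P^{N_i}$, and to a point in the others. We then call it a \textit{$\P^{N_i}$-line}.
\end{setting}

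\begin{theorem}[\textit{cf.} {\cite[Theorem 1.4]{Mio26}}]\label{main}
In Main Setting~\ref{setting}, the following hold.
\begin{itemize}
\item Suppose that $D\ge 3$ and that $d_i\ge D-a_i-2$ for every $i$. Then a very general $X\in|\cE|$ is algebraically hyperbolic.
\item Suppose that $d_i\le D-a_i-4$ for some $i$, and that $A$ contains a $\P^{N_i}$-line. Then every $X\in|\cE|$ contains a $\P^{N_i}$-line, and so is not algebraically hyperbolic.
\end{itemize}
\end{theorem}

Mioranci states the first part for $D\ge 4$. In the second part, the existence of $\P^{N_i}$-lines in $A$ is a tacit convention of his paper (see \cite[Lemma 3.3]{Mio26}). It is automatic when the $H_i$ are the usual generators of $\Pic A$, the fundamental weights, because the Schubert curves form the dual basis. For arbitrary generators it cannot be omitted (see Remark~\ref{convention}).

The first part is proved by using one inequality twice. Let $\cT$ be the tangent bundle of the universal hypersurface, restricted to $X$. On each curve, $2g-2$ is at least the degree of a quotient of $\cT(1)$. Since $\cT(1)$ is nef, $X$ has no rational curves, and in particular no lines. But on a hypersurface without lines $\cT(1)$ is ample, and the same inequality now produces $\epsilon$. This replaces the invariant families of curves, the minimal surjections from section-dominating collections, the scroll, and the case analysis of \cite{Mio26}. The quadratic equations of $A$ and the Kobayashi--Ochiai bound are no longer needed. For the second part, a linear algebra count on a single line replaces the Chern class computation and the rigidity lemma for Schubert classes. Homogeneity is used only through the global generation of $T_A$.

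The ingredients have the following sources. Section~\ref{sec2} is the method of Clemens, Ein, and Voisin, and the surjection in Proposition~\ref{positivity} is a variant of \cite[Proposition 2.7]{CR23}. Lemma~\ref{cotangent} is Brotbek's argument that $\Omega_X(2)$ is ample exactly when $X$ contains no line \cite[Proposition 4.2 in the arXiv version]{Bro14}, applied to $\Omega_{\P^r}(2)|_X$. Lou and Zhao also use a finite map to a Grassmannian, in one case of their proof \cite[Section 3.2]{LZ26}. Ito, Moraga, Raychaudhury, and Yeong \cite{IMRY25} deduce hyperbolicity from a nef tangent bundle and the positivity of twisted syzygy bundles, with no group action; for $\P^n$, their Theorem 1.2 gives $d\ge 2n$. Section~\ref{sec4} adapts the classical proof that hypersurfaces of degree at most $2n-3$ in $\P^n$ contain lines; see \cite{BVdV78} and \cite[Section V.4]{Kol96}. What we add is the observation that Brotbek's argument makes the borderline case of the classical estimate improve itself.

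\subsection*{Organization of the paper}
Section~\ref{sec2} proves the basic genus inequality. The two parts of Theorem~\ref{main} are proved in Sections~\ref{sec3} and~\ref{sec4}, independently of each other. Section~\ref{sec5} lists some special cases.

\section{Preliminaries}\label{sec2}

\subsection{Setup}
Put $V=H^0(A,\cE)$, and let $M_\cE$ be the kernel of the evaluation map $V\otimes\cO_A\to\cE$. The universal hypersurface
\[ \cX=\{(p,s)\in A\times V \mid s(p)=0\} \]
is the total space of the vector bundle $M_\cE$, so it is smooth. Let $X=X_s$ be its fiber over a non-zero $s\in V$, and set $\cT=T_\cX|_X$. The bundle projection $\cX\to A$ gives an exact sequence
\begin{equation}\label{extension}
0\lra M_\cE|_X\lra \cT\lra T_A|_X\lra 0.
\end{equation}

From now on, a \textit{curve in $X$} is the normalization $f\colon C\to X$ of an integral curve, and $g$ is the genus of $C$. When $X$ is smooth, the \textit{normal sheaf} $N_f$ is the cokernel of the injection $df\colon T_C\to f^*T_X$.

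\begin{lemma}\label{quotient}
For very general $s\in V$, the hypersurface $X$ is smooth, and $N_f$ is a quotient of $f^*\cT$ for every curve $f\colon C\to X$.
\end{lemma}

\begin{proof}
Embedding $C$ in $\P^3$ and taking the graph of $f$, we can view $C$ as a smooth curve in $\P^3\times X_s$. Such curves, for varying $s$, are parametrized by an open subscheme of the relative Hilbert scheme of $\P^3\times\cX\to V$. Partition this subscheme into countably many smooth varieties $B$. By generic smoothness, the critical values of each map $B\to V$ lie in a proper closed subset of $V$. Take $s$ outside all these subsets and, by Bertini's theorem, such that $X$ is smooth.

Any curve $f$ in $X$ now comes from a point $b$ of some $B$ at which $B\to V$ is a submersion. Replacing $B$ by a smooth subvariety through $b$ transverse to the fiber, we may assume that $B\to V$ is \'etale at $b$. The universal curve $\cC\to B$ is smooth, and it has a map $h\colon\cC\to\cX$ over $V$ that restricts to $f$ over $b$. We obtain a commutative diagram with exact rows
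\[
\begin{CD}
0 @>>> T_C @>>> T_\cC|_C @>>> V\otimes\cO_C @>>> 0\\
@. @VV{df}V @VV{dh}V @| @.\\
0 @>>> f^*T_X @>>> f^*\cT @>>> V\otimes\cO_C @>>> 0.
\end{CD}
\]
By the snake lemma, the cokernel of $dh$ is $N_f$.
\end{proof}

\subsection{The genus inequality and positive bundles}

The degree hypothesis of the first part of Theorem~\ref{main} enters only here.

\begin{lemma}\label{genus}
Suppose that $D\ge 3$, that $d_i\ge D-a_i-2$ for every $i$, and that $X$ is very general. Then, for every curve $f\colon C\to X$, the bundle $f^*(\cT(1))$ has a locally free quotient $Q$ of rank $D-2$ with
\[ 2g-2\ge \deg Q. \]
\end{lemma}

\begin{proof}
Let $Q$ be $N_f\otimes f^*\cO(1)$ modulo torsion. It has rank $D-2$, and it is a quotient of $f^*(\cT(1))$ by Lemma~\ref{quotient}. Removing torsion does not raise the degree, and $K_X=\sum(a_i+d_i)H_i|_X$ by adjunction. Hence
\begin{align*}
\deg Q&\le 2g-2-K_X\cdot C+(D-2)(H\cdot C)\\
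&=2g-2-\sum_{i=1}^m(a_i+d_i-D+2)(H_i\cdot C)\le 2g-2. \qedhere
\end{align*}
\end{proof}

A vector bundle $\cF$ on $X$ is \textit{nef} or \textit{ample} if the tautological line bundle on the space $\P(\cF)$ of its rank one quotients has that property. We use the following standard facts; see \cite[Sections 6.1 and 6.2]{Laz04}.
\begin{itemize}
\item[(P1)] Quotients and extensions of nef bundles are nef, and likewise for ample bundles. If $\cF$ is globally generated, then $\cF(1)$ is ample.
\item[(P2)] If $\cF$ is nef, then every quotient bundle of $f^*\cF$ has non-negative degree, for every curve $f\colon C\to X$.
\item[(P3)] If $\cF$ is ample, then $(\Sym^k\cF)(-1)$ is globally generated for some $k>0$.
\end{itemize}

\section{Ampleness method for homogeneous varieties}\label{sec3}

We now show that lines are the only obstruction to the ampleness of $\cT(1)$, and deduce the first part of Theorem~\ref{main}. By the Euler sequence, $\Omega_{\P^r}(1)$ is the bundle whose fiber at $p$ is the space of linear forms vanishing at $p$.

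\begin{lemma}[\textit{cf.} \cite{Bro14}]\label{cotangent}
For any closed subvariety $X\subset\P^r$, the bundle $\Omega_{\P^r}(2)|_X$ is nef. If $X$ contains no line, it is ample.
\end{lemma}

\begin{proof}
A rank one quotient of the space of linear forms vanishing at $p$ is given by restriction to a line through $p$. Thus the projectivization of $\Omega_{\P^r}(1)|_X$ is
\[ I=\{(p,\ell)\in X\times G(2,r+1)\mid p\in\ell\}. \]
Let $S^*$ be the rank two bundle on $I$ with fibers $H^0(\ell,\cO_\ell(1))$. The tautological quotient of $\Omega_{\P^r}(1)|_X$ is the kernel of the evaluation $S^*\to\cO_X(1)$ at $p$, which is $\det S^*\otimes\cO_X(-1)$. The tautological quotient of $\Omega_{\P^r}(2)|_X$ is therefore $\det S^*$, the pullback of the Pl\"ucker line bundle under $I\to G(2,r+1)$. In particular it is nef.

The fiber of this map over $\ell$ is $X\cap\ell$. If $X$ contains no line, the map is finite, so the pullback is ample.
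\end{proof}

\begin{proposition}\label{positivity}
For any smooth $X\in|\cE|$, the bundle $\cT(1)$ is nef. If $X$ contains no line, it is ample.
\end{proposition}

\begin{proof}
Multiplication of sections defines a map
\[ \Omega_{\P^r}(1)|_A\otimes H^0(A,\cE(-1))\lra M_\cE. \]
We check that it is surjective at each $p\in A$. Choose coordinates in which $p$ is $(1:0:\cdots:0)$ in every factor. The fiber of $M_\cE$ at $p$ is spanned by the monomials of multidegree $(d_1,\ldots,d_m)$ that involve a variable vanishing at $p$. From such a monomial, take that variable together with one variable from each of the other factors. Their product is a linear form on $\P^r$ that vanishes at $p$ and divides the monomial, as required.

So $M_\cE(1)|_X$ is a quotient of a direct sum of copies of $\Omega_{\P^r}(2)|_X$. Moreover, $T_A(1)|_X$ is ample, because $T_A$ is globally generated. Both claims now follow from \eqref{extension}, Lemma~\ref{cotangent}, and (P1).
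\end{proof}

\begin{theorem}\label{hyperbolic}
If $D\ge 3$ and $d_i\ge D-a_i-2$ for every $i$, then a very general $X\in|\cE|$ is algebraically hyperbolic.
\end{theorem}

\begin{proof}
Since $\cT(1)$ is nef, Lemma~\ref{genus} and (P2) give $2g-2\ge 0$ for every curve in $X$. Hence $X$ contains no line, and $\cT(1)$ is ample by Proposition~\ref{positivity}. By (P3), we can fix $k>0$ such that $\Sym^k(\cT(1))\otimes\cO_X(-1)$ is globally generated.

Let $f\colon C\to X$ be any curve, and let $Q$ be as in Lemma~\ref{genus}. Then $\Sym^kQ\otimes f^*\cO(-1)$ is globally generated, so its slope $\frac{k}{D-2}\deg Q-H\cdot C$ is non-negative. Therefore
\[ 2g-2\ge\deg Q\ge\frac{D-2}{k}\,(H\cdot C), \]
and $k$ does not depend on $C$.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not ask for an explicit $\epsilon$, but one can be recovered by adding the scroll estimate of \cite{CR19}. Suppose that $X$ is cut out set-theoretically in $\P^r$ by forms of degree $\delta$. The normalization $\Gamma$ of a curve in $I$ carries a family of pointed lines, that is, a ruled surface with a section $\Gamma$ mapping to $X$. As $X$ contains no line, one of its equations is non-zero on this surface, so $\delta H-\Gamma$ is effective there. Intersecting with $H$ gives $\delta\deg S^*|_\Gamma\ge H\cdot\Gamma$. Thus $\Omega_{\P^r}(2)|_X$, and with it $\cT(1)$, remains nef after the $\mathbb{Q}$-twist by $-H/\delta$, and we may take $\epsilon=(D-2)/\delta$. For quintic surfaces this is the constant $1/5$ of \cite{CR19}.
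\end{remark}

\section{Lines in hypersurfaces of low degree}\label{sec4}

For the second part of Theorem~\ref{main}, we construct one hypersurface with a line that survives every small deformation. We begin with a lemma on binary forms. Write $R_k=H^0(\P^1,\cO(k))$.

\begin{lemma}\label{binary}
Let $d\ge 1$, and let $U\subset R_1^{\oplus n}$ be a subspace of dimension at least $d+1$ whose values at each point of $\P^1$ span a space of dimension at least $2$. Then, for general $q\in R_{d-1}^{\oplus n}$, the map
\[ \phi_q\colon U\lra R_d,\qquad u\longmapsto\sum_{j=1}^n q_ju_j, \]
is surjective.
\end{lemma}

\begin{proof}
Surjectivity fails exactly when $\lambda\circ\phi_q=0$ for some non-zero functional $\lambda$ on $R_d$, which we regard as a point of $\P^d$. For fixed $\lambda$, this is a system of linear conditions on $q$, indexed linearly by $u\in U$.

The evaluations at points of $\P^1$ form a curve in $\P^d$, and by hypothesis each of them imposes at least $2$ independent conditions.

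Let $\lambda$ be any other functional. For non-zero $v\in R_1$, the space $vR_{d-1}$ is the kernel of the evaluation at the zero of $v$, so $\lambda(vR_{d-1})\ne 0$. Hence every non-zero $u\in U$ gives a non-trivial condition, and $\lambda$ imposes $\dim U\ge d+1$ independent conditions.

In both cases there are more conditions than parameters for $\lambda$, so a general $q$ satisfies none of these systems.
\end{proof}

\begin{theorem}\label{lines}
If $A$ contains a $\P^{N_i}$-line $\ell$ and $d_i\le D-a_i-4$, then every $X\in|\cE|$ contains a $\P^{N_i}$-line.
\end{theorem}

\begin{proof}
Put $d=d_i$, and let $F$ be the projective scheme of $\P^{N_i}$-lines in $A$. The normal bundle $N_{\ell/A}$ is a quotient of $T_A|_\ell$, so it is globally generated and $H^1(N_{\ell/A})=0$. Thus $F$ is smooth at $[\ell]$, with tangent space $U=H^0(N_{\ell/A})$ of dimension
\[ \deg N_{\ell/A}+\rk N_{\ell/A}=(-a_i-2)+(D-1)\ge d+1. \]
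Let $y_1,\ldots,y_{r-1}$ be linear forms defining $\ell$ in $\P^r$. Their differentials make $N_{\ell/A}$ a subbundle of $\cO_\ell(1)^{\oplus(r-1)}$. So $U\subset R_1^{\oplus(r-1)}$, and its values at each point span a space of dimension $D-1$.

There is a $q$ for which $\phi_q\colon U\to R_d$ is surjective. For $D\ge 3$, this is Lemma~\ref{binary}. For $D\le 2$, the inequality $\dim U\ge d+1$ forces $N_{\ell/A}\cong\cO_\ell(1)$ and $d=1$, and then one of the coordinates $u\mapsto u_j$ is surjective.

Since $\ell$ is a line in one factor times a point in the others, each $q_j$ extends to a section $\tilde q_j$ of $\cE(-1)$. Set $s_0=\sum y_j\tilde q_j\in V$. By restriction, every $s\in V$ defines a section $\sigma_s$ of the vector bundle on $F$ whose fiber at $[\ell']$ is $H^0(\cE|_{\ell'})$. Because the $y_j$ vanish on $\ell$, the section $\sigma_{s_0}$ vanishes at $[\ell]$, and its derivative there is $\phi_q$. By the implicit function theorem, $\sigma_s$ has a zero for all $s$ in a Euclidean neighborhood of $s_0$. The set of $s$ for which $\sigma_s$ has a zero is Zariski closed, since $F$ is projective. It is therefore all of $V$.
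\end{proof}

Theorems~\ref{hyperbolic} and~\ref{lines} together prove Theorem~\ref{main}.

\begin{remark}\label{convention}
The convention on lines in $A$ is necessary. Embed $A=\P^3\times\P^3$ in $\P^3\times\P^{15}$ by $H_1=\cO(1,0)$ and $H_2=\cO(1,1)$. These classes generate $\Pic A$, the embedding is projectively normal, and $K_A=-4H_2$. The degree $(d_1,d_2)=(1,8)$ satisfies $d_1\le D-a_1-4=2$. However, $\cE=\cO(9,8)$, so a very general $X\in|\cE|$ is algebraically hyperbolic, by Theorem~\ref{hyperbolic} for the usual generators.
\end{remark}

\section{Examples}\label{sec5}

In these examples the $H_i$ are the usual generators of $\Pic A$. The condition on sections in Main Setting~\ref{setting} then holds by \cite{RR85}. Further cases are worked out in \cite[Section 5]{Mio26}.

\subsection{Grassmannians and flag varieties}
Let $A=F(k_1,\ldots,k_m;n)$, and set $k_0=0$ and $k_{m+1}=n$. Here $D=\sum_{j=1}^m k_j(k_{j+1}-k_j)$ and $a_i=k_{i-1}-k_{i+1}$. For $D\ge 3$, a very general hypersurface is algebraically hyperbolic once $d_i\ge D+k_{i+1}-k_{i-1}-2$ for every $i$. Every hypersurface contains a line once $d_i\le D+k_{i+1}-k_{i-1}-4$ for one $i$. For the Grassmannian $G(k,n)$, the two bounds become $d\ge k(n-k)+n-2$ and $d\le k(n-k)+n-4$.

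\subsection{Homogeneous threefolds}
For $D=3$, which \cite[Theorem 1.4]{Mio26} leaves out, Theorem~\ref{hyperbolic} gives the algebraic hyperbolicity of very general surfaces of the following degrees.
\[
\begin{array}{l|l}
A & \text{degrees}\\ \hline
\P^3 & d\ge 5\\
\P^2\times\P^1 & d_1\ge 4,\ d_2\ge 3\\
\P^1\times\P^1\times\P^1 & d_1,d_2,d_3\ge 3\\
\text{smooth quadric in }\P^4 & d\ge 4\\
F(1,2;3) & d_1,d_2\ge 3
\end{array}
\]
The first three rows recover results of Coskun and Riedl \cite{CR19,CR23}, among them the case of the quintic surface.

\end{document}
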